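\documentclass{amsart}

\usepackage{amsthm,amsmath,amssymb}

\title{Covering maps are determined by their simple length spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}

\newtheorem*{ThmSpec}{Theorem \ref{thmspec}}
\newtheorem*{ThmProf}{Theorem \ref{thmprofile}}

\theoremstyle{definition}
\newtheorem{Dfn}[equation]{Definition}
\newtheorem{Qn}[equation]{Question}

\theoremstyle{remark}
\newtheorem{Ex}[equation]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\halmos}{\hfill$\square$}

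\begin{document}

\begin{abstract}
By a construction of Sunada, two non-isomorphic finite covers of a closed surface $S$ can have the same length spectrum for every hyperbolic metric on $S$. We prove that this never happens for the simple length spectrum when $S$ has genus at least three: non-isomorphic covers have different sets of simple lengths for an open dense set of metrics. The proof recovers a cover from the intersection numbers between the images of its simple curves and the simple curves on $S$. We also show that the statement is false in genus two.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The simple length spectrum}

Throughout, $S$ is a closed, connected, orientable surface of genus $g \geq 2$ and $\T(S)$ is its Teichm\"uller space. We write $\C(S)$ for the set of isotopy classes of essential simple closed curves on $S$, and $i(\cdot,\cdot)$ for geometric intersection number.

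A \emph{cover} of $S$ will always mean an unbranched covering map $P : X \rightarrow S$ of finite degree with $X$ connected. It is \emph{isomorphic} to a cover $Q : Y \rightarrow S$ if $P = Q \circ f$ for some homeomorphism $f : X \rightarrow Y$. A hyperbolic metric $m \in \T(S)$ pulls back to every cover, and we use $\ell_m$ for geodesic length both on $S$ and on its covers.

\begin{Dfn}
The \emph{simple length set} of $P : X \rightarrow S$ at $m \in \T(S)$ is
\[ \Spec(P,m) := \{ \ell_m(\gamma) ~|~ \gamma \in \C(X) \} \subset \R. \]
The \emph{simple length spectrum} is the same collection of numbers counted with multiplicity.
\end{Dfn}

If all closed geodesics are counted, rather than just the simple ones, the resulting spectrum does not determine a hyperbolic surface. The main source of examples is the method of Sunada \cite{Sun}, which yields non-isomorphic covers having equal length spectra for every $m \in \T(S)$.

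Whether the simple length spectrum determines a hyperbolic surface is a well known problem; see McShane and Parlier \cite{MP}. Baik, Choi and Kim \cite{BCK} show that it does so for a generic surface. Covering surfaces are far from generic, however, and they are the natural place to look for a counterexample. This leads to the following question, which is the subject of \cite{Mau}, \cite{ALLX}, \cite{ALLM} and \cite{ALLM2}.

\begin{Qn}\label{question}
Suppose two covers of $S$ have the same simple length spectrum for every $m \in \T(S)$. Must they be isomorphic?
\end{Qn}

Maungchang \cite{Mau} showed that certain Sunada pairs have different simple length spectra for generic $m$. Aougab, Lahn, Loving and Miller \cite{ALLM} found such pairs over every $S$. Their main tool is the next theorem, proved earlier for regular covers by Aougab, Lahn, Loving and Xiao \cite{ALLX}. An \emph{elevation} of a closed curve is a closed lift of a minimal power of it.

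\begin{Thm}[\cite{ALLM}]\label{thmallm}
Two covers of $S$ are isomorphic if and only if the same closed curves on $S$ admit simple elevations to each of them. \halmos
\end{Thm}

This does not answer Question \ref{question}, because distinct closed curves can have equal length in every hyperbolic metric \cite{Hor}, \cite{Ran}. A curve with no simple elevation to $Y$ may have such a twin which does have one. In \cite{ALLM2} the difficulty is avoided by replacing hyperbolic metrics with representations into $\mathrm{SL}_d(\R)$ for large $d$.

\subsection{Statement of results}

We answer Question \ref{question} affirmatively for $g \geq 3$. Multiplicities turn out not to be needed.

\begin{ThmSpec}
Let $P$ and $Q$ be non-isomorphic covers of a surface $S$ of genus at least three. Then the metrics $m \in \T(S)$ with $\Spec(P,m) = \Spec(Q,m)$ lie in a locally finite union of proper real analytic subsets. In particular, they form a nowhere dense set of measure zero.
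\end{ThmSpec}

For generic $m$, a definite proportion of the simple closed geodesics on one cover have lengths missing from the simple length set of the other (Corollary \ref{corproportion}). We also separate covers using traces in every dimension $d \geq 2$ (Corollary \ref{corhitchin}). For $g = 2$ the answer to Question \ref{question} is negative, on account of the hyperelliptic involution (Example \ref{exgenustwo}). We do not determine whether this involution is the only cause of failure in genus two.

Our starting point is an idea of Tang \cite{Tan}: one should study a curve on $X$ by pushing it down to $S$ and measuring its intersection numbers with the simple curves there. For a measured lamination $\lambda \in \ML(X)$, call the function
\[ I_\lambda : \C(S) \rightarrow \R, \qquad I_\lambda(e) := i(\lambda, P^{-1}(e)) \]
the \emph{profile} of $\lambda$. When $\lambda$ is a curve $\gamma$, this is $i(P(\gamma),e)$. Tang proves that a curve minimising $I_\gamma$ locates the nearest point projection of $\gamma$ to the lifted curve complex, which is quasiconvex by a theorem of Rafi and Schleimer \cite{RS}. Twins have the same profile \cite{Lei}, so anything that can be read from profiles is unaffected by the difficulty above. We show that the cover itself can be read from them.

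\begin{ThmProf}
Let $P : X \rightarrow S$ and $Q : Y \rightarrow S$ be non-isomorphic covers of a surface of genus at least three. After possibly exchanging them, there is a non-empty open cone $U \subset \ML(X)$ such that no lamination in $U$ has the same profile as a lamination on $Y$.
\end{ThmProf}

For $g \geq 3$ this also contains Theorem \ref{thmallm}.

To extract information from a profile we use a tiling by squares dual to a system of curves, on which intersection number is a length, as in the work of Bowditch \cite{Bow} and Tang \cite{Tan}. Laminations which follow the edges of the tiling are characterised by a minimal intersection condition, and so can be recognised from their profiles (Proposition \ref{proptiled}). Their profiles also record how much weight passes from each edge to the next (Proposition \ref{propread}). We then design one such lamination on $X$ for which this local data can be assembled, without self-crossings, in only one way.

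\subsection{Organisation}

Section \ref{seclam} collects facts about measured laminations and profiles. In Section \ref{sectiled} we introduce the tiling and state the two propositions just mentioned. Assuming these, we prove the main theorems and discuss genus two in Section \ref{seccover}. The two propositions are proved in Section \ref{secint}.

\section{Measured laminations}\label{seclam}

\subsection{Background}

See \cite{FLP} and \cite{PH} for the theory of measured laminations and train tracks. We include the zero lamination in $\ML(X)$, and will use the following standard facts.

\begin{Lem}\label{lemfacts}
Let $X$ be a closed orientable surface of genus at least two.
\begin{enumerate}
\item Intersection number is continuous on $\ML(X) \times \ML(X)$ and homogeneous in each variable. Weighted simple closed curves are dense in $\ML(X)$.
\item If curves $e_1, \ldots, e_r$ fill $X$ then $\{ \lambda ~|~ \sum_j i(\lambda,e_j) \leq C \}$ is compact for every $C$.
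\item Let $\lambda$ be given by weights on a train track, and let $e$ be a multicurve transverse to the track. Suppose that, in the universal cover, each train path meets each lift of a component of $e$ at most once. Then $i(\lambda,e)$ is the total weight of the points where $e$ meets the track. \halmos
\end{enumerate}
\end{Lem}

\subsection{Partners}

Fix covers $P : X \rightarrow S$ and $Q : Y \rightarrow S$. We say that $\lambda' \in \ML(Y)$ is a \emph{partner} of $\lambda \in \ML(X)$ if $I_\lambda = I_{\lambda'}$. Profiles are extended additively to multicurves on $S$.

\begin{Lem}\label{lemclosed}
The laminations on $X$ which have a partner form a closed cone.
\end{Lem}

\begin{proof}
Invariance under scaling is clear. Suppose $\lambda_j \rightarrow \lambda$, and let $\lambda_j'$ be a partner of $\lambda_j$. Choose curves $e_1, e_2$ filling $S$. Their preimages fill $Y$, and the sequence
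\[ I_{\lambda_j'}(e_1) + I_{\lambda_j'}(e_2) = I_{\lambda_j}(e_1) + I_{\lambda_j}(e_2) \]
is bounded. By Lemma \ref{lemfacts}, a subsequence of the $\lambda_j'$ converges to a partner of $\lambda$.
\end{proof}

The next observation is due to Leininger \cite{Lei}.

\begin{Lem}\label{lemtwin}
If $\gamma \in \C(X)$ and $\gamma' \in \C(Y)$ satisfy $\ell_m(\gamma) = \ell_m(\gamma')$ for all $m \in \T(S)$, then they are partners.
\end{Lem}

\begin{proof}
Given $e \in \C(S)$, let $m_t$ be obtained from a fixed metric by twisting a distance $t$ along $e$. Its pullback to $X$ is obtained by twisting along $P^{-1}(e)$. Hence $\ell_{m_t}(\gamma)/t \rightarrow I_\gamma(e)$ as $t \rightarrow \infty$, and likewise for $\gamma'$.
\end{proof}

\section{Tiled laminations}\label{sectiled}

From now on we assume $g \geq 3$, except in Section \ref{secgenustwo}. Set
\[ n := 2g-2 \geq 4 \qquad \textrm{and} \qquad k := 2n. \]

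\subsection{A tiling by squares}\label{sectiling}

Divide the cylinder $Z = (\R/n\Z) \times [0,1]$ into squares $R_j = [j-1,j] \times [0,1]$, for $1 \leq j \leq n$. Glue the top side of $R_j$ to the bottom side of $R_{n+1-j}$ by a translation. The resulting closed orientable surface has $n$ squares, $k$ edges and two vertices, the vertex represented by an integer point $(x,y)$ being determined by the parity of $x+y$. Its genus is therefore $g-1$. Every edge joins the two vertices. Since $n+1-j \neq j$, the four sides of each square are distinct edges.

Remove small open discs about the two vertices to obtain a surface $F$, and join the two boundary circles by an annulus
\[ A = (\R/k\Z) \times [0,1] \]
to obtain a closed orientable surface of genus $g$. We identify this surface with $S$, and write $c$ for the core curve of $A$.

We continue to speak of the truncated edges and squares as \emph{edges} and \emph{squares}. We may assume that the edges meet each boundary circle of $A$ in its $k$ integer points. The \emph{corners} of the squares are then the arcs of $\partial A$ between consecutive integer points, and we label them by their half-integer midpoints. Orient every edge so that it begins on $(\R/k\Z) \times \{1\}$ and ends on $(\R/k\Z) \times \{0\}$. Single out one edge $u_*$, and arrange for both of its endpoints to have first co-ordinate $0$.

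Let $\alpha \subset F$ be the core curve of $Z$, and let $\beta \subset F$ be the multicurve formed by the vertical midlines of the squares. The graph $\alpha \cup \beta$ is dual to the tiling, so it crosses each edge exactly once. Its complement in $S$ is a single open annulus with core $c$.

\subsection{Strands}

Let $P : X \rightarrow S$ be a cover. We refer to the components of $P^{-1}(A)$ as the \emph{annuli} of $X$. Each annulus $E$ has co-ordinates
\[ E = (\R/M\Z) \times [0,1] \]
in which $P$ is reduction modulo $k$. They are unique up to translation by multiples of $k$. The \emph{circumference} $M = M_E$ is a multiple of $k$, and
\begin{equation}\label{eqcirc}
\sum_E M_E = k \deg P.
\end{equation}

For integers $s$ and $t$, the \emph{strand} $(s,t)$ in $E$ is the image of the straight segment from $(s,0)$ to $(t,1)$ in $\R \times [0,1]$. Thus $(s,t)$ and $(s+M,t+M)$ are the same strand. It leads from the end of one lifted edge to the beginning of another. Its \emph{displacement} is $t-s$, a quantity preserved by projection to $A$. Two strands \emph{cross} if they have representatives $(s,t)$ and $(s',t')$ with $(s-s')(t-t') < 0$.

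\begin{Dfn}
A \emph{tiled track} on $X$ consists of all the lifted edges together with, in each annulus, either a family of pairwise non-crossing strands or the core curve. A measured lamination is \emph{tiled} if it is given by non-negative weights on a tiled track. Here the weight of each lifted edge must equal the total weight of the strands at each of its two endpoints.
\end{Dfn}

We regard a tiled lamination $\lambda$ as coming with its weighted track. Its \emph{strand distribution} is the function $\mu_\lambda : \Z^2 \rightarrow \R_{\geq 0}$ whose value at $(s,t)$ is the total weight of those strands, in all annuli of $X$, which project to the strand $(s,t)$ of $A$. This function is invariant under translation by $(k,k)$, and vanishes when $|t-s|$ is large.

\subsection{What a profile detects}

The proofs of the following two results are postponed to Section \ref{secint}.

\begin{Prop}\label{proptiled}
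Every $\lambda \in \ML(X)$ satisfies
\[ I_\lambda(\alpha) + I_\lambda(\beta) \geq I_\lambda(c), \]
with equality if and only if $\lambda$ is tiled. In particular, any partner of a tiled lamination is tiled.
\end{Prop}

\begin{Prop}\label{propread}
If tiled laminations $\lambda \in \ML(X)$ and $\lambda' \in \ML(Y)$ are partners, then $\mu_\lambda = \mu_{\lambda'}$.
\end{Prop}

\section{Covering maps}\label{seccover}

A strand distribution is a sum over the sheets of a cover. Our task is to choose $\lambda$ so that this sum loses nothing of importance. We will tell different annuli apart by twisting them by very different amounts. Within one annulus, we will tell the sheets apart using the following pattern.

\subsection{Staircases}

\begin{Dfn}
Given integers $s_0$ and $t_0$, the \emph{staircase} $\St(s_0,t_0)$ in an annulus of circumference $M$ is the set of strands
\[ \{ (s,t_0) ~|~ s_0 \leq s \leq s_0+M \} ~\cup~ \{ (s_0+M,t) ~|~ t_0 \leq t \leq t_0+M \}. \]
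We call these two sets its \emph{legs}.
\end{Dfn}

The translates of a staircase by multiples of $(M,M)$ form a path in $\Z^2$ along which both co-ordinates are non-decreasing, so no two of its strands cross. Writing $D = t_0 - s_0$, its displacements lie in $[D-M,D]$. The value $D$ is attained only by the strand $(s_0,t_0)$, and the value $D-M$ only by $(s_0+M,t_0)$.

\begin{Lem}\label{lemstair}
Let $\mathcal{F}$ be a family of pairwise non-crossing strands in an annulus of circumference $M$.
\begin{enumerate}
\item The displacements of any two strands of $\mathcal{F}$ differ by at most $M$.
\item If $\mathcal{F}$ contains $(s_0,t_0)$ and a strand of displacement $t_0-s_0-M$, then $\mathcal{F} \subseteq \St(s_0,t_0)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $(s_0,t_0) \in \mathcal{F}$. Represent any strand of $\mathcal{F}$ by a pair $(s,t)$ with $s_0 < s \leq s_0+M$. As it does not cross $(s_0,t_0)$, we have $t \geq t_0$. Hence
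\[ t-s \geq t_0-s_0-M, \]
with equality only for $(s,t) = (s_0+M,t_0)$. This proves (1), and shows that $(s_0+M,t_0) \in \mathcal{F}$ under the hypothesis of (2).

Now assume that hypothesis. If $s < s_0+M$, then comparing with $(s_0+M,t_0)$ gives $t \leq t_0$, so $(s,t)$ is on the first leg. If $s = s_0+M$, then comparing with the translate $(s_0+2M,t_0+M)$ gives $t \leq t_0+M$, so $(s,t)$ is on the second leg.
\end{proof}

We will only use staircases with $s_0 \equiv t_0 \equiv 0 \pmod k$. Call a strand $(s,t)$ of such a staircase \emph{visible} if $s$ and $t$ are not both divisible by $k$.

\begin{Lem}\label{lemvisible}
A visible strand has a different projection to $A$ from every other strand of its staircase. An integer point on the boundary of the annulus whose first co-ordinate is not divisible by $k$ meets exactly one strand of the staircase, and that strand is visible.
\end{Lem}

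\begin{proof}
The projection of a strand $(s,t)$ determines $s$ and $t$ modulo $k$, and also $t-s$. If $s \not\equiv 0$ then the strand can only lie on the first leg, and if $t \not\equiv 0$ it can only lie on the second. Displacement is injective along each leg, which gives the first claim. The second is immediate from the definition.
\end{proof}

\subsection{A lamination which encodes the cover}

\begin{Prop}\label{proptest}
For any cover $P : X \rightarrow S$ and any $L > 0$, there is a tiled lamination $\lambda \in \ML(X)$, all of whose weights are positive, with the following properties.
\begin{enumerate}
\item The strands in each annulus $E$ form a staircase $\St(s_E,t_E)$ with $s_E \equiv t_E \equiv 0 \pmod k$.
\item The intervals $J_E := [t_E-s_E-M_E,\, t_E-s_E]$ are pairwise more than $L$ apart.
\item Distinct lifts of any one edge have distinct weights.
\end{enumerate}
\end{Prop}

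\begin{proof}
Let $G$ be the directed graph whose vertices are the annuli of $X$ and whose edges are the lifted edges. It is connected, since $X$ is connected and the squares are discs. Let $G_*$ be the subgraph with the same vertices whose edges are the lifts of $u_*$. In both graphs, every vertex has equal and positive in-degree and out-degree. It follows that $G$, and each connected component of $G_*$, is strongly connected.

\emph{The track.} Choose an edge in each component of $G_*$ and call it the \emph{root} of that component. Let $E$ be an annulus in the component with root $r$. Define the \emph{exit} of $E$ to be the first edge of a shortest directed path in $G_*$ which starts at $E$ and has $r$ as its last edge. Define the \emph{entrance} of $E$ to be the last edge of a shortest directed path in $G_*$ which has $r$ as its first edge and ends at $E$. Starting from $E$ and following exits, we eventually traverse $r$. The same is true if we follow entrances backwards.

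Choose integers $s_E$ and $t_E$ so that the entrance of $E$ ends at $(s_E,0)$ and the exit begins at $(t_E,1)$. Both are divisible by $k$. We are free to add any multiple of $M_E$ to $t_E$, so we can arrange that (2) holds. Let $\Theta$ be the tiled track whose strands in each $E$ are $\St(s_E,t_E)$. We view $\Theta$ as a directed graph. Note that every lifted edge arriving at $E$ is joined by a strand to the exit of $E$, and that the entrance of $E$ is joined by a strand to every lifted edge leaving $E$.

\emph{Positive weights.} By the last remark, any branch of $\Theta$ can be extended forwards along exits and backwards along entrances. It therefore lies on a directed path in $\Theta$ from a root to a root. Moreover, a lifted edge from $E_1$ to $E_2$ lies on a directed path from the root of the component of $E_1$ to the root of the component of $E_2$. Since $G$ is strongly connected, each root can be reached in $\Theta$ from every other. So every branch lies on a directed cycle, and summing such cycles gives a positive system of weights. The positive systems of weights thus form a non-empty open cone $W$ in the space $H_1(\Theta;\R)$ of $1$--cycles.

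\emph{Distinct weights.} Let $v \neq v'$ be lifts of the same edge, and take a lifted square having $v$ as a side. Its four sides project to four distinct edges, so $v'$ is not among them. Consecutive sides have endpoints on a common annulus, and the staircase in that annulus is a connected graph containing all integer points of its boundary. We can therefore join up the four sides, using only strands, into an undirected loop in $\Theta$. This is a $1$--cycle with coefficient $\pm 1$ on $v$ and $0$ on $v'$.

Hence equality of the weights on $v$ and $v'$ defines a proper hyperplane in $H_1(\Theta;\R)$. Choose an integral point of $W$ avoiding these finitely many hyperplanes. It determines a multicurve with multiplicities. Each component is essential, since it crosses $P^{-1}(c)$ and always does so in the same direction. This is the required lamination.
\end{proof}

\subsection{Recovering the cover}

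\begin{Thm}\label{thmprofile}
Let $P : X \rightarrow S$ and $Q : Y \rightarrow S$ be non-isomorphic covers of a surface of genus at least three. After possibly exchanging them, there is a non-empty open cone $U \subset \ML(X)$ such that no lamination in $U$ has the same profile as a lamination on $Y$.
\end{Thm}

\begin{proof}
Order the covers so that $Y$ has no more annuli than $X$, and so that $\deg Q \leq \deg P$ if the numbers of annuli are equal. Let $\lambda$ be given by Proposition \ref{proptest} with $L = k \deg Q$. By Lemma \ref{lemclosed}, it is enough to show that $\lambda$ has no partner. We assume that it has a partner $\lambda'$ and construct an isomorphism of covers.

By Propositions \ref{proptiled} and \ref{propread}, $\lambda'$ is tiled and $\mu_{\lambda'} = \mu_\lambda$. We discard any strands of $\lambda'$ of weight zero.

\emph{Step 1: matching the annuli.} The strands of $\lambda'$ have the same set of displacements as those of $\lambda$. This set lies in $\bigcup_E J_E$ and contains both endpoints of every $J_E$. Each annulus of $Y$ has circumference at most $L$. So, by Lemma \ref{lemstair}(1), the displacements occurring in it meet at most one of the intervals $J_E$. Since $Y$ has no more annuli than $X$, there is a bijection $E \mapsto E'$ from the annuli of $X$ to those of $Y$ such that $E'$ contains exactly the strands of $\lambda'$ with displacement in $J_E$.

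Both endpoints of $J_E$ occur as displacements in $E'$, so $M_{E'} \geq M_E$ by Lemma \ref{lemstair}(1). The numbers of annuli are equal, so $\deg Q \leq \deg P$. It now follows from \eqref{eqcirc} that $M_{E'} = M_E$ for every $E$.

\emph{Step 2: matching the sheets.} Choose a strand of $\lambda'$ in $E'$ with displacement $t_E - s_E$. The only strand of $\lambda$ with this displacement is $(s_E,t_E)$, so the two have the same projection to $A$. After translating the co-ordinates on $E'$ by a multiple of $k$, we may assume that the chosen strand is also $(s_E,t_E)$. Identifying points with equal co-ordinates defines a homeomorphism
\[ f : P^{-1}(A) \rightarrow Q^{-1}(A) \qquad \textrm{with} \qquad Q \circ f = P. \]

By Lemma \ref{lemstair}(2), all strands of $\lambda'$ in $E'$ belong to $\St(s_E,t_E)$. Let $(s,t)$ be a visible strand of this staircase. Strands in other annuli have different displacements, so Lemma \ref{lemvisible} shows that $(s,t)$ has weight $\mu_\lambda(s,t)$ in $\lambda$ and weight $\mu_{\lambda'}(s,t)$ in $\lambda'$. These are equal. Using the second part of Lemma \ref{lemvisible}, we conclude:
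\begin{itemize}
\item[($\ast$)] If $p \in X$ is an endpoint of a lift of an edge $u \neq u_*$, then that lift has the same weight as the lift of $u$ to $Y$ with endpoint $f(p)$.
\end{itemize}

\emph{Step 3: matching the edges.} Let $v$ be a lift to $X$ of an edge $u \neq u_*$, running from $p$ to $q$. Let $v'$ be the lift of $u$ to $Y$ which begins at $f(p)$. It ends at a point $f(q_1)$, where $q_1$ is the end of some lift $v_1$ of $u$ to $X$. Applying ($\ast$) at $p$ and at $q_1$, we see that $v$, $v'$ and $v_1$ all have the same weight. By Proposition \ref{proptest}(3) we have $v_1 = v$, so $v'$ ends at $f(q)$.

Therefore $f$ extends to an isomorphism between the restrictions of $P$ and $Q$ over the subspace
\[ K = A \cup \bigcup_{u \neq u_*} u. \]
The edge $u_*$ lies between two distinct squares, so $S - K$ is a union of open discs. Hence $K$ is connected and $\pi_1(K) \rightarrow \pi_1(S)$ is surjective. Over a basepoint in $K$, the map $f$ gives a bijection of fibres which commutes with the monodromy of $\pi_1(K)$, and therefore with that of $\pi_1(S)$. So $P$ and $Q$ are isomorphic, a contradiction.
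\end{proof}

\subsection{Simple length spectra}

\begin{Thm}\label{thmspec}
Let $P$ and $Q$ be non-isomorphic covers of a surface $S$ of genus at least three. Then the metrics $m \in \T(S)$ with $\Spec(P,m) = \Spec(Q,m)$ lie in a locally finite union of proper real analytic subsets. In particular, they form a nowhere dense set of measure zero.
\end{Thm}

\begin{proof}
Order the covers and choose $U$ as in Theorem \ref{thmprofile}. By Lemma \ref{lemfacts}(1), the cone $U$ contains a simple closed curve $\gamma$. For $\gamma' \in \C(Y)$, set
\[ V(\gamma') := \{ m \in \T(S) ~|~ \ell_m(\gamma) = \ell_m(\gamma') \}. \]
Length functions are real analytic, so by Lemma \ref{lemtwin} this is a proper analytic subset of the connected manifold $\T(S)$. Any $m$ with $\Spec(P,m) = \Spec(Q,m)$ lies in some $V(\gamma')$.

On a compact subset of $\T(S)$, the function $\ell_m(\gamma)$ is bounded and the lengths of all curves vary by a bounded factor. Such a subset therefore meets $V(\gamma')$ for only finitely many $\gamma'$.
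\end{proof}

\begin{Cor}\label{corproportion}
Let $g \geq 3$. For all $m \in \T(S)$ outside a countable union of proper real analytic subsets, the following holds. Any two non-isomorphic covers $P : X \rightarrow S$ and $Q : Y \rightarrow S$ can be ordered so that
\[ \liminf_{T \rightarrow \infty} \frac{ \# \{ \gamma \in \C(X) ~|~ \ell_m(\gamma) \leq T,\ \ell_m(\gamma) \notin \Spec(Q,m) \} }{ \# \{ \gamma \in \C(X) ~|~ \ell_m(\gamma) \leq T \} } > 0. \]
\end{Cor}

\begin{proof}
For each pair of closed curves on $S$ with different length functions, exclude the metrics in which their lengths agree. For any remaining $m$, Lemma \ref{lemtwin} shows that no simple closed curve in the cone $U$ has its length in $\Spec(Q,m)$.

Let $h$ be the genus of $X$. Mirzakhani \cite{Mir} proves that $X$ has $O(T^{6h-6})$ simple closed geodesics of length at most $T$. She also proves that, as $\gamma$ runs over a mapping class group orbit of simple closed curves, the measures $T^{-(6h-6)} \sum_\gamma \delta_{\gamma/T}$ converge to a positive multiple of Thurston measure on $\ML(X)$. The non-empty open set $\{ \lambda \in U ~|~ \ell_m(\lambda) < 1 \}$ has positive Thurston measure, and the result follows.
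\end{proof}

For $d \geq 2$, composing Fuchsian representations with the irreducible representation $\mathrm{PSL}_2(\R) \rightarrow \mathrm{PSL}_d(\R)$ embeds $\T(S)$ in the \emph{Hitchin component}, which is a connected real analytic manifold \cite{Hit}.

\begin{Cor}\label{corhitchin}
Let $P : X \rightarrow S$ and $Q : Y \rightarrow S$ be non-isomorphic covers, where $g \geq 3$, and let $d \geq 2$. For all $\rho$ in the Hitchin component outside a countable union of proper real analytic subsets,
\[ \{ \tr^2 \rho(P(\gamma)) ~|~ \gamma \in \C(X) \} \neq \{ \tr^2 \rho(Q(\gamma')) ~|~ \gamma' \in \C(Y) \}. \]
\end{Cor}

\begin{proof}
Take $\gamma$ as in the proof of Theorem \ref{thmspec}. At a point of $\T(S)$, a curve of length $\ell$ has trace $\pm \sinh(d\ell/2)/\sinh(\ell/2)$, whose square is strictly increasing in $\ell$. So for each $\gamma' \in \C(Y)$, the analytic function $\tr^2 \rho(P(\gamma)) - \tr^2 \rho(Q(\gamma'))$ is not identically zero.
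\end{proof}

\subsection{Genus two}\label{secgenustwo}

The hypothesis on the genus cannot be dropped from either theorem.

\begin{Ex}\label{exgenustwo}
Let $S$ have genus two and let $\iota$ be its hyperelliptic involution. Recall that $\iota$ fixes every point of $\T(S)$ and acts as $-1$ on $H_1(S;\Z)$. For any cover $P$ and any $m$, the metrics pulled back by $P$ and by $\iota \circ P$ are therefore isometric.

Let $P$ be the regular cover associated to a surjection from $\pi_1(S)$ to the group
\[ \Gamma = \langle x,y ~|~ x^7 = y^3 = 1,\ yxy^{-1} = x^2 \rangle \]
of order $21$. If $P$ and $\iota \circ P$ were isomorphic, then $\iota$ would preserve the kernel and induce an automorphism of $\Gamma$ acting as $-1$ on its abelianisation $\Z/3\Z$. Such an automorphism sends $x$ to some $x^a \neq 1$ and $y$ to some $x^b y^{-1}$. Since $y^{-1}xy = x^4$, the last relation would give $x^{4a} = x^{2a}$, which is false. So $P$ and $\iota \circ P$ are non-isomorphic covers with the same simple length spectrum for every $m$.
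\end{Ex}

\section{Intersection numbers on the tiling}\label{secint}

It remains to prove Propositions \ref{proptiled} and \ref{propread}. The first says that the edges are the shortest essential arcs in $F$, when length is measured by intersections with $\alpha \cup \beta$. For the second we need a large supply of simple curves crossing $c$ once, and it is here that the assumption $g \geq 3$ is used.

\subsection{Proof of Proposition \ref{proptiled}}

The only component of $S - (\alpha \cup \beta)$ is an annulus with core $c$. In particular, no component is a disc. It follows that the curves in $\alpha$, $\beta$ and $c$ are essential, pairwise non-isotopic and in minimal position. We may therefore take them to be geodesics for a hyperbolic metric on $S$. Realise $\lambda$ as a geodesic lamination for the pulled back metric, and write $\Upsilon = P^{-1}(\alpha \cup \beta)$. The components of $X - \Upsilon$ are annuli whose cores are the components of $P^{-1}(c)$.

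Cutting along $P^{-1}(c)$ divides the components of $\lambda$ which cross it into finitely many families of parallel essential arcs, of total weight $I_\lambda(c)$. Each such arc must cross $\Upsilon$. If it does so only once, then it passes directly from a collar of one boundary circle to a collar of another, and is homotopic to the lifted edge dual to the segment of $\Upsilon$ that it crosses.

Every other component of $\lambda$ is either a component of $P^{-1}(c)$ or has positive intersection with $\Upsilon$. This proves the inequality. It also shows that equality holds precisely when all the arcs are parallel to lifted edges and all the other components lie in $P^{-1}(c)$.

Tiled laminations have this form. Conversely, given a lamination of this form, isotope its arcs to run along the lifted edges. Inside each annulus of $X$, what remains is either a multiple of the core or a collection of disjoint spanning arcs. Grouping the latter by their homotopy classes and by the lifted edges they join gives a weighted family of non-crossing strands. So $\lambda$ is tiled. \halmos

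\subsection{Arcs between corners}

\begin{Dfn}
An embedded arc in $F$ which joins two corners and is transverse to the edges is \emph{taut} if
\begin{enumerate}
\item it crosses at least one edge;
\item it never leaves a square through the side by which it entered; and
\item starting from either end, the first side it crosses is not adjacent to the corner at which it starts.
\end{enumerate}
\end{Dfn}

\begin{Lem}\label{lemtautexists}
Any two corners $\sigma$ and $\tau$ on different boundary circles of $F$ are joined by a taut arc.
\end{Lem}

\begin{proof}
We draw the arc in the cylinder $Z$. Each corner sits at an integer point of one of the two circles of $\partial Z$, and is adjacent to one horizontal side of its square. Call this side its \emph{base}. The corners $\sigma$ and $\tau$ sit at distinct points, since they belong to different vertices.

A \emph{hook} from a corner is an arc which runs close to $\partial Z$ along the base, continues in the same direction for less than a full turn, and ends at the midpoint of a horizontal side other than the base. There is a hook to every such side on the same circle of $\partial Z$. The first side a hook crosses is the vertical side of its initial square which is not adjacent to the corner.

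\emph{Case 1: $\sigma$ and $\tau$ sit on different circles of $\partial Z$.} There are $n \geq 4$ horizontal edges, and each appears once on each circle. Choose one which is the base of neither corner. The hooks from $\sigma$ and $\tau$ to its two copies are disjoint in $Z$, and together form a taut arc.

\emph{Case 2: $\sigma$ and $\tau$ sit on the same circle and have different bases.} Since $n > 2$, the two bases do not have the same pair of endpoints. After exchanging the corners if necessary, $\sigma$ does not sit at an endpoint of the base of $\tau$. Take the shortest hook from $\tau$. It does not pass over $\sigma$, and its endpoint is glued to a point $z$ on the other circle of $\partial Z$.

Join $\sigma$ to $z$ by a straight segment across $Z$ which slopes in the direction of the base of $\sigma$ and winds at least once around $Z$. This segment leaves the square of $\sigma$ through the vertical side not adjacent to $\sigma$. It misses the hook, provided the hook is drawn close enough to $\partial Z$. Their union is a taut arc.

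\emph{Case 3: $\sigma$ and $\tau$ sit on the same circle and have the same base.} They then belong to the same square $R$. Let $R'$ be the square glued to the other horizontal side of $R$, and let $R'' \neq R$ be a square sharing a vertical side with $R'$. The component of $\beta$ through $R$ meets only the squares $R$ and $R'$, so the component $\beta''$ through $R''$ meets neither of them.

Draw a path from the centre of $R$, across the horizontal side opposite the base, through $R'$ and into $R''$, stopping at $\beta''$. Now start at $\sigma$, follow one side of this path, travel once around $\beta''$, and return along the other side of the path to $\tau$. This is a taut arc.
\end{proof}

\begin{Lem}\label{lemtaut}
Let $\varepsilon$ be a lift of a taut arc to the universal cover $\tilde F$, with endpoints on boundary lines $B$ and $B'$. Then $\varepsilon$ meets each lifted edge at most once, and meets no lifted edge with an endpoint on $B$ or $B'$. Moreover, no lifted edge joins $B$ to $B'$.
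\end{Lem}

\begin{proof}
The graph dual to the decomposition of $\tilde F$ into squares is a tree. The lifted edges ending on $B$ are dual to a line in this tree, which passes through each square with a corner on $B$ via the two sides adjacent to that corner. The same holds for $B'$.

By the first two conditions for tautness, $\varepsilon$ traces a geodesic segment of positive length in the tree. By the third, this segment meets each of the two lines only at the corresponding endpoint. It follows that the two lines are disjoint. All three claims follow.
\end{proof}

\subsection{Proof of Proposition \ref{propread}}

For each pair of corners on different boundary circles of $F$, fix a taut arc joining their midpoints. Given half-integers $\sigma$ and $\tau$, let $e_{\sigma,\tau}$ be the union of the image in $A$ of the straight segment from $(\sigma,0)$ to $(\tau,1)$ with the taut arc joining its endpoints. This is a simple closed curve. It crosses $c$ once, so it is essential. Its part in $F$ depends only on $\sigma$ and $\tau$ modulo $k$.

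Call a function of two variables \emph{doubly periodic} if it has period $k$ in each variable separately.

\begin{Lem}\label{lemcount}
For any tiled lamination $\lambda$, there is a doubly periodic function $\kappa_\lambda$ such that
\[ I_\lambda(e_{\sigma,\tau}) = N_\lambda(\sigma,\tau) + \kappa_\lambda(\sigma,\tau), \qquad \textrm{where} \quad N_\lambda(\sigma,\tau) := \sum_{(s-\sigma)(t-\tau) < 0} \mu_\lambda(s,t). \]
\end{Lem}

\begin{proof}
We first check the hypothesis of Lemma \ref{lemfacts}(3). The universal cover of $S$ is a union of copies of $\tilde F$ and of strips covering $A$, glued in the pattern of a tree. Let $\tilde e$ be a lift of $e_{\sigma,\tau}$ and let $\tilde l$ be a bi-infinite train path. The line $\tilde e$ never returns to a piece it has left. In particular, it meets the core of a strip at most once, so we may assume that $\tilde l$ alternates between lifted edges and strands. Then $\tilde l$ never returns to a piece either, and the pieces visited by both lines form a path in the tree.

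The two lines cannot share two consecutive strips. If they did, a lifted edge and a lifted taut arc would join the same pair of boundary lines, contrary to Lemma \ref{lemtaut}. If they share exactly one strip, then they meet at most once in it, and by Lemma \ref{lemtaut} they do not meet in the two adjacent copies of $\tilde F$. If they share no strip, then they share at most one copy of $\tilde F$, and meet at most once there.

So $I_\lambda(e_{\sigma,\tau})$ is the total weight of the points where $P^{-1}(e_{\sigma,\tau})$ meets the track. A strand projecting to $(s,t)$ contributes its weight once for each translate of $(s,t)$ by a multiple of $(k,k)$ which crosses the segment from $(\sigma,0)$ to $(\tau,1)$. The strands therefore contribute $N_\lambda(\sigma,\tau)$ in total. The contribution of the lifted edges depends only on the taut arc, and that of any core curves is constant.
\end{proof}

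We now recover the mass at a point from a four-term difference of intersection numbers, much as Otal \cite{Ota} does for geodesic currents. For all integers $s$ and $t$,
\begin{align*}
2\,\mu_\lambda(s,t) = {} & N_\lambda(s+\half,t-\half) + N_\lambda(s-\half,t+\half) \\
& - N_\lambda(s+\half,t+\half) - N_\lambda(s-\half,t-\half).
\end{align*}
Indeed, the point $(s,t)$ is counted in the first two terms only. A point $(s',t')$ with $s' \neq s$ lies on the same side of $s+\half$ as of $s-\half$, so its contributions cancel in pairs. The same is true if $t' \neq t$.

Suppose that $\lambda$ and $\lambda'$ are tiled partners. By Lemma \ref{lemcount}, the function $N_\lambda - N_{\lambda'}$ is doubly periodic. By the identity above, so is $\mu_\lambda - \mu_{\lambda'}$. This function vanishes whenever $|t-s|$ is large, and hence it vanishes identically. \halmos

\end{document}
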